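\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\artanh}{artanh}

\title{Sharp Hardy--Muckenhoupt Bounds for Laplacian Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dirichlet and Neumann contents of Miller, Walkington and Wang determine the corresponding eigenvalues of a weighted graph within a factor of $4$. We refine these estimates using partitions into $k+1$ parts and find the optimal factor for every $k$. It equals $2$ for cuts and $1+(3/2+o(1))/k$ for large $k$. We also find the optimal factor for the original contents for every number of vertices.
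\end{abstract}

\section{Introduction}
Consider a finite connected graph $G=(V,E,\mu,\kappa)$ with positive vertex masses $\mu_v$ and positive edge conductances $\kappa_e$. Write $L$ for its Laplacian and $M$ for the diagonal matrix of masses. The equation $Lx=\lambda Mx$ describes the vibrations of a system of masses and springs. We study the Neumann eigenvalue $\lambda_2(G)$, which is its least positive eigenvalue, and the Dirichlet eigenvalue $\lambda(G,S)$, which is its least eigenvalue when a proper nonempty set $S\subset V$ is held fixed.

Cheeger's inequality estimates these numbers by cuts, with a quadratic loss. Miller, Walkington and Wang \cite{MWW} avoid this loss by using the effective resistance $R$ between sets. They define the Dirichlet and Neumann contents
\[
\Psi=\min_{A\cap S=\emptyset}\frac{\mu(A)^{-1}}{R(S,A)},\qquad
\Psi_2=\min_{A\cap B=\emptyset}\frac{\mu(A)^{-1}+\mu(B)^{-1}}{R(A,B)},
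\]
where $A$ and $B$ are nonempty, and they prove
\begin{equation}\label{eq:mww}
\frac{\Psi}{4}\le\lambda\le\Psi,\qquad \frac{\Psi_2}{4}\le\lambda_2\le\Psi_2 .
\end{equation}

The resistance $R(A,B)$ lets the current choose where to enter $A$ and where to leave $B$. We prescribe the current instead. Let $\cE^*(y)$ be the power dissipated when the current $\mu_vy_v$ is injected at each vertex $v$. In the Dirichlet problem $S$ is grounded and $y$ vanishes on $S$. In the Neumann problem the injected currents sum to zero. The \emph{$k$-step contents} $\Theta^{(k)}(G,S)$ and $\Theta^{(k)}_2(G)$ are the minima of $y^\top My/\cE^*(y)$, in the two problems, over vectors $y\neq0$ that take at most $k+1$ values. For example,
\[
\Theta_2^{(1)}=\min_{A,\bar A\ne\emptyset}\frac{\mu(A)^{-1}+\mu(\bar A)^{-1}}{\bar R(A,\bar A)},
\]
where $\bar R(A,\bar A)$ is the power of a unit current that enters $A$ and leaves $\bar A$ in proportion to mass. Like the Cheeger constant, this is a minimum over cuts.

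Our main results place a smaller interval inside each interval of \eqref{eq:mww}. They involve constants $\gamma_k$, determined by a recursion in Theorem \ref{thm:gamma}, which satisfy
\[
\gamma_1=2,\quad\gamma_2\approx1.564,\quad \gamma_3\approx1.399,\qquad
1+\frac1k\le\gamma_k\le1+\frac{3}{2k+1},\qquad \gamma_k=1+\frac{3}{2k+O(\log k)}.
\]

\begin{theorem*}
For every weighted connected graph, every boundary set and every $k\ge1$,
\[
\frac{\Psi}{4}\le\frac{\Theta^{(k)}}{\gamma_k}\le\lambda\le\Theta^{(k)}\le\Psi .
\]
For each $k$, the second inequality fails if $\gamma_k$ is replaced by a smaller constant.
\end{theorem*}

\begin{theorem*}
For every weighted connected graph and every $k\ge1$,
\[
\frac{\Psi_2}{4}\le\frac{\Theta_2^{(k)}}{\gamma_k}\le\lambda_2\le\Theta_2^{(k)},
\]
and $\Theta_2^{(k)}\le\Psi_2$ if $k\ge2$. For each $k$, the second inequality fails if $\gamma_k$ is replaced by a smaller constant.
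\end{theorem*}

Thus a single cut determines $\lambda_2$ within a factor of $2$. For relative error $\varepsilon$ on all graphs, $(3/2+o(1))/\varepsilon$ parts are necessary and sufficient.

We also sharpen \eqref{eq:mww} without changing the contents. Theorem \ref{thm:C} determines constants $C_N<4$ with
\[
C_1=1,\quad C_2=\frac43,\quad C_3=\frac{25}{16},\qquad C_N=4-(4+o(1))\Big(\frac{2\pi}{N}\Big)^{2/3}.
\]

\begin{theorem*}
If $|V\setminus S|=N$, then $\Psi/C_N\le\lambda\le\Psi$. If $|V|=n$, then $\Psi_2/C_{n-1}\le\lambda_2\le\Psi_2$. The constants are optimal for every $N\ge1$ and every $n\ge2$.
\end{theorem*}

We do not determine the optimal factor when $k$ and the number of vertices are both fixed.

\subsection{Related work}
The factor $4$ goes back to Muckenhoupt's criterion \cite{Muck}, to its discrete form \cite{Miclo}, and to Maz'ya's capacitary inequality \cite{Mazya}. Other versions for graphs are due to Schild \cite{Schild}, Schlichting and Slowik \cite{SS}, and Hua, M\"unch and Wang \cite{HMW}. The last paper has the factor $4$ in the Dirichlet case and a factor $16$, for a slightly different content, in the Neumann case. In one dimension, Chen \cite{Chen} refines the factor $4$ by iterating explicit test functions. Kanjilal \cite{Kan} studies sharp constants in two-weight Hardy inequalities, including measures with at most $N$ atoms, and we claim no priority for the one-dimensional Theorem \ref{thm:C}.

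The closest precedent for our case $k=1$ is the work of Hermon \cite{Hermon}. He characterizes the relaxation time of a reversible chain by stationary hitting times, up to an absolute constant. He also derives a variant of Cheeger's inequality without quadratic loss by restricting to indicator test functions. To our knowledge, the optimal factor $2$ for cuts and the optimal factors $\gamma_k$ are new. Higher-order Cheeger inequalities, such as \cite{Li}, address a different question: their $k$ indexes the eigenvalue, while ours indexes the accuracy.

Our proofs borrow three ideas. The reduction from graphs to paths is that of \cite{MWW}. Averaging truncations over all levels is Maz'ya's method. The passage from Neumann to Dirichlet paths is a discrete form of Doob's transformation of the Brownian bridge into Brownian motion \cite{Doob}.

\subsection{Applications}
The partitions in our proofs come from thresholding an eigenvector. In particular, some sweep cut of a Neumann eigenvector certifies the factor $2$.

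For the stationary Markov chain $(\xi_t)$ with generator $-M^{-1}L$, the ratio $\cE^*(y)/y^\top My$ in the Neumann problem equals $\int_0^\infty\operatorname{Corr}(y(\xi_0),y(\xi_t))\,dt$. Hence the relaxation time $1/\lambda_2$ is at most twice the integrated autocorrelation time of the indicator of some set. In molecular kinetics, chains are reduced to a few states by matching integrated correlations \cite{HS}, and the partition is chosen to maximize the reduced relaxation time \cite{Martini}. With $k+1$ states this maximum is $1/\Theta_2^{(k)}$, so the Neumann theorem gives the exact worst-case loss of that procedure.

\subsection{Roadmap}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:hardy} computes $\gamma_k$ and $C_N$ as the best constants in two Hardy inequalities. Section \ref{sec:path} treats the Dirichlet problem on paths, and Section \ref{sec:dir} treats it on all graphs. Section \ref{sec:neu} treats the Neumann problem.

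\section{Preliminaries}\label{sec:prelim}
\subsection{The eigenvalue problems}
For $x,y\in\RR^V$ put
\[
\ip xy=x^\top My,\qquad \|x\|^2=\ip xx,\qquad \cE(x)=x^\top Lx=\sum_{\{u,v\}\in E}\kappa_{uv}(x_u-x_v)^2 .
\]
Let $X_S$ be the space of vectors that vanish on $S$, and let $X_0$ be the space of vectors with $\ip x1=0$. The eigenvalues $\lambda(G,S)$ and $\lambda_2(G)$ are the minima of $\cE(x)/\|x\|^2$ over nonzero $x$ in $X_S$ and in $X_0$. We write $X$ for whichever space is under discussion.

\subsection{Electrical networks}
For disjoint nonempty sets $A$ and $B$, the number $1/R(A,B)$ is the least energy $\cE(x)$ of a vector equal to $1$ on $A$ and $0$ on $B$. For $y\in X$ define
\begin{equation}\label{eq:dual}
\cE^*(y)=\max_{0\ne x\in X}\frac{\ip yx^2}{\cE(x)} .
\end{equation}
In the Neumann case $\cE^*(y)=(My)^\top L^+(My)$, and the maximum may be taken over all nonconstant $x$. Exchanging two maxima shows that the eigenvalue, in either problem, is
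\begin{equation}\label{eq:var}
\min_{0\neq y\in X}\frac{\|y\|^2}{\cE^*(y)} .
\end{equation}

\begin{definition}
The \textbf{$k$-step contents} $\Theta^{(k)}(G,S)$ and $\Theta_2^{(k)}(G)$ are obtained by restricting \eqref{eq:var}, for $X=X_S$ and $X=X_0$ respectively, to vectors with at most $k+1$ distinct values.
\end{definition}

In the Dirichlet case one of these values is $0$. By definition, $\lambda\le\Theta^{(k)}$ and $\lambda_2\le\Theta^{(k)}_2$.

\subsection{Notation for paths}
A path has vertices $v_1,\dots,v_{N+1}$ of masses $\mu_1,\dots,\mu_{N+1}$. The edge $\{v_j,v_{j+1}\}$ has resistance $r_j$, that is, conductance $1/r_j$. In the Dirichlet problem $S=\{v_{N+1}\}$. Put
\[
A_j=\{v_1,\dots,v_j\},\qquad m_j=\mu(A_j),\qquad \bar m_j=m_{N+1}-m_j,\qquad \rho_j=r_j+\dots+r_N,
\]
with $m_0=\rho_{N+1}=0$. For $y\in X$ put $Y_j=\ip y{1_{A_j}}$ and $Y_0=0$. In both problems, summation by parts gives $\ip yx=\sum_{j\le N}Y_j(x_j-x_{j+1})$ for $x\in X$. The differences $x_j-x_{j+1}$ are arbitrary, so
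\begin{equation}\label{eq:path}
\cE^*(y)=\sum_{j=1}^Nr_jY_j^2=\sum_{j=1}^{N}\rho_j(Y_j^2-Y_{j-1}^2),\qquad
\|y\|^2=\sum_{j=1}^{N+1}\frac{(Y_j-Y_{j-1})^2}{m_j-m_{j-1}} .
\end{equation}

\section{Two finite Hardy inequalities}\label{sec:hardy}
\subsection{Functions with $k$ steps}
Let $\cH_k$ be the set of functions $h=\sum_{i=1}^kc_i1_{(0,s_i]}$ on $(0,\infty)$ with $c_i,s_i>0$. The $s_i$ may coincide, so $\cH_k\subset\cH_{k+1}$. Put
\[
W_h(m)=\int_0^mh,\qquad I(h)=\int_0^\infty h^2,\qquad Q(h)=\int_0^\infty\frac{W_h(m)^2}{m^2}\,dm,\qquad
\gamma_k=\inf_{h\in\cH_k}\frac{4I(h)}{Q(h)} .
\]
Hardy's inequality says that $Q\le4I$. Its sharp form on $\cH_k$ is $Q\le(4/\gamma_k)I$.

\begin{theorem}\label{thm:gamma}
The infimum is attained, and $\gamma_1=2$. For $k\ge2$ we have $\gamma_k=1+\eta$, where $\eta$ is the unique number in $(0,1)$ for which there is a sequence $1=p_1>\dots>p_k=\eta$ with
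\begin{equation}\label{eq:rec}
(1+\eta)\Big(\artanh p_{j+1}+\artanh\frac{\eta}{p_j}\Big)=p_j+\frac{\eta}{p_{j+1}}\qquad(1\le j<k).
\end{equation}
\end{theorem}

\begin{proof}
Define $g$ by $W_h(e^{2t})=e^tg(t)$, and let $t_i=\frac12\log s_i$. Then
\[
g(t)=\sum_ic_i\sqrt{s_i}\,e^{-|t-t_i|},\qquad Q=2\int_\RR g^2,\qquad I=\frac12\int_\RR(g+g')^2=\frac12\int_\RR(g^2+g'^2).
\]
So $\gamma_k-1$ is the infimum of $\int g'^2/\int g^2$ over positive combinations of $k$ translates of $e^{-|t|}$. For $k=1$ this ratio is $1$. Assume from now on that $k\ge2$.

\emph{The recursion has a solution.} For $0<\eta<p\le1$, the function
\[
z\mapsto(1+\eta)\big(\artanh z+\artanh(\eta/p)\big)-p-\eta/z
\]
increases from $-\infty$ to $\infty$ on $(0,1)$. Its zero $T_\eta(p)$ is less than $p$, because $\artanh u>u$ for $0<u<1$. The zero tends to $0$ as $\eta/p\to1$. Setting $T_\eta(p)=0$ for $0\le p\le\eta$ therefore gives a continuous function of $(\eta,p)\in(0,1)\times[0,1]$. As $\eta\to1$, the iterate $T_\eta^{k-1}(1)\le T_\eta(1)$ tends to $0$. As $\eta\to0$ and $p\to p_*>0$, we have $T_\eta(p)\to\tanh p_*$, so $T_\eta^{k-1}(1)$ has a positive limit. Hence $T_\eta^{k-1}(1)=\eta$ for some $\eta$, and $p_j=T_\eta^{j-1}(1)$ solves \eqref{eq:rec}.

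Fix any solution. We show that $\gamma_k=1+\eta$, which also proves uniqueness.

\emph{The lower bound.} Put $a_j=\frac12(p_j-\eta/p_j)$. These numbers decrease from $a_1=\frac12(1-\eta)$ to $a_k=-a_1$. Define
\[
F_j(t)=a_j\cosh^2t-\int_0^t(\sinh^2s-\eta\cosh^2s)\,ds .
\]
Then $F_j\ge F_{j+1}$, and
\[
F_j'(t)=\cosh^2t\,(p_j-\tanh t)(\tanh t+\eta/p_j).
\]
Evaluating the integral shows that $F_j(t)=\frac12\big((1+\eta)t-\eta\coth t\big)$ at each critical point $t$ of $F_j$. For $j<k$ let $\alpha_j=-\artanh(\eta/p_j)$ and $\beta_j=\artanh p_{j+1}$. Equation \eqref{eq:rec} says exactly that $F_j(\alpha_j)=F_{j+1}(\beta_j)$. We claim that
\begin{equation}\label{eq:cal}
F_j(\alpha)\ge F_{j+1}(\beta)\qquad\text{whenever }\alpha\le\beta .
\end{equation}
If $\tanh\alpha\ge p_j$, then $F_j$ decreases on $[\alpha,\beta]$. If $\tanh\beta\le-\eta/p_{j+1}$, then $F_{j+1}$ decreases on $[\alpha,\beta]$. In either case \eqref{eq:cal} follows from $F_j\ge F_{j+1}$. In the remaining case, the signs of the derivatives give $F_j(\alpha)\ge F_j(\alpha_j)=F_{j+1}(\beta_j)\ge F_{j+1}(\beta)$.

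Now take $g$ as above, with $t_1\le\dots\le t_k$. On $[t_j,t_{j+1}]$ it is a positive combination of $e^t$ and $e^{-t}$, so it has the form $K\cosh(t-t_*)$. Applying \eqref{eq:cal} with $\alpha=t_j-t_*$ and $\beta=t_{j+1}-t_*$ gives
\[
\int_{t_j}^{t_{j+1}}(g'^2-\eta g^2)\ge a_{j+1}g(t_{j+1})^2-a_jg(t_j)^2 .
\]
The integrals over $(-\infty,t_1]$ and $[t_k,\infty)$ equal $a_1g(t_1)^2$ and $-a_kg(t_k)^2$. Summing gives $\int g'^2\ge\eta\int g^2$.

\emph{Equality.} Take the arcs of $\cosh$ over $[\alpha_j,\beta_j]$ for $1\le j<k$. Translate them and multiply them by positive constants so that they join continuously in order. Attach a multiple of $e^t$ on the left and a multiple of $e^{-t}$ on the right. The resulting function $g$ decays at infinity and satisfies $g''=g$ away from the $k$ junctions. At the $j$th junction $g'/g$ jumps down from $p_j$ to $-\eta/p_j$. Thus $g$ is a positive combination of $k$ translates of $e^{-|t|}$, and it gives equality on every interval.
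\end{proof}

\begin{lemma}\label{lem:gamma}
We have $1+\frac1k\le\gamma_k\le1+\frac3{2k+1}$ and $\gamma_k=1+\frac{3}{2k+O(\log k)}$.
\end{lemma}

\begin{proof}
Let $k\ge2$. Put $z_j=p_j^2/(p_j^2+\eta)$ and $\delta_j=z_j-z_{j+1}$. Then $1-z_1=z_k=\eta/(1+\eta)$, so $\sum_j\delta_j=(1-\eta)/(1+\eta)$. Fix $j<k$ and write
\[
p=p_{j+1},\quad q=\frac\eta{p_j},\quad \sigma=\frac{pq}{\eta}<1,\quad w=\frac{p+q}{1+pq},\quad
\vartheta_j=\frac1{w^2}-\frac1{(\artanh w)^2}.
\]
The inequalities $\binom{2n}n6^{-n}\le\frac1{2n+1}\le\binom{2n}n4^{-n}$ between Taylor coefficients give
\[
w(1-\tfrac23w^2)^{-1/2}\le\artanh w\le w(1-w^2)^{-1/2}.
\]
Hence $\frac23\le\vartheta_j\le1$. Also $\vartheta_j=\frac23+O(w^2)$.

By the addition formula, \eqref{eq:rec} reads $(1+\eta)\artanh w=(p+q)/\sigma$. Therefore
\[
\vartheta_j(p+q)^2=(1+\eta\sigma)^2-(1+\eta)^2\sigma^2=(1-\sigma)(1+\sigma+2\eta\sigma).
\]
On the other hand,
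\[
\delta_j=\frac{\eta}{\eta+q^2}-\frac{p^2}{\eta+p^2}=\frac{\eta(1-\sigma^2)}{(p+q)^2+\eta(1-\sigma)^2}.
\]
Combining these two identities,
\[
\frac{\vartheta_j\eta}{\delta_j}=1+\eta\,\frac{2\sigma+\vartheta_j(1-\sigma)}{1+\sigma}\in[1+\vartheta_j\eta,\ 1+\eta].
\]
It follows that
\begin{equation}\label{eq:delta}
\frac23\cdot\frac{\eta}{1+\eta}\le\delta_j\le\frac{\vartheta_j\eta}{1+\vartheta_j\eta}\le\frac{\eta}{1+\eta}.
\end{equation}
Summing over $j$ gives $\frac23\eta(k-1)\le1-\eta\le\eta(k-1)$, which is the first assertion.

The lower bound in \eqref{eq:delta} also gives $1-z_j\ge\eta j/3$ and $z_j\ge\eta(k+1-j)/3$. Hence $p_j^2\le3/j$ and $(\eta/p_j)^2\le3/(k+1-j)$. Since $w\le p+q$, we get $\vartheta_j=\frac23+O(\frac1j+\frac1{k-j})$. So
\[
1-2\eta\le\sum_j\delta_j\le\eta\sum_j\vartheta_j\le\eta\big(\tfrac23k+O(\log k)\big).
\]
Together with $\eta\le3/(2k+1)$, this proves the second assertion.
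\end{proof}

\subsection{Sums with $N$ terms}
Let $C_N$ be the least constant such that
\begin{equation}\label{eq:CN}
\sum_{j=1}^N\frac{Y_j^2-Y_{j-1}^2}{m_j}\le C_N\sum_{j=1}^N\frac{(Y_j-Y_{j-1})^2}{m_j-m_{j-1}}
\end{equation}
for all $0=m_0<m_1<\dots<m_N$ and all real $Y_j$ with $Y_0=0$. Repeating the last value of $Y$ shows that $C_N\le C_{N+1}$.

\begin{theorem}\label{thm:C}
We have $C_N=c^2$, where $c$ is the unique number in $[1,2)$ for which there is a sequence $c=b_0>b_1>\dots>b_N=0$ with
\begin{equation}\label{eq:recC}
(1+b_j^2)\big(1+(c-b_{j-1})^2\big)=c^2\qquad(1\le j\le N).
\end{equation}
Equality holds in \eqref{eq:CN} for some $m$ and some $Y\ne0$. Moreover, $C_N=4-(4+o(1))(2\pi/N)^{2/3}$.
\end{theorem}

\begin{proof}
\emph{The recursion has a solution.} For $1\le c\le2$ and $0\le b\le c$ put
\[
D_c(b)=\frac{c^2}{1+(c-b)^2}-1,\qquad U_c(b)=\sqrt{\max(D_c(b),0)}.
\]
The continuous function $c\mapsto D_c(U_c^{N-1}(c))$ is at most $0$ at $c=1$. It is positive at $c=2$, because $U_2$ maps $[1,2]$ into itself. Let $c\in[1,2)$ be a zero, and put $b_j=U_c^j(c)$. Since $D_c(0)<0$, all of $b_0,\dots,b_{N-1}$ are positive, so \eqref{eq:recC} holds. Write $d_j=c-b_{j-1}$. The identity $(1+b^2)(1+d^2)=(b+d)^2+(1-bd)^2$ gives
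\begin{equation}\label{eq:step}
b_{j-1}^2-b_j^2=\frac{(1-b_{j-1}d_j)^2}{1+d_j^2}.
\end{equation}
This is positive because $b_{j-1}d_j\le c^2/4<1$.

\emph{Any solution gives $C_N=c^2$.} Let
\[
\Sigma_j=\sum_{i\le j}\Big(c^2\frac{(Y_i-Y_{i-1})^2}{m_i-m_{i-1}}-\frac{Y_i^2-Y_{i-1}^2}{m_i}\Big).
\]
We show by induction that $\Sigma_j\ge b_j^2Y_j^2/m_j$. For $j=1$ this is an equality. For $j\ge2$, the induction hypothesis, the Cauchy--Schwarz inequality and minimization over $Y_{j-1}$ give in turn
\begin{align*}
\Sigma_j&\ge\frac{b_{j-1}^2Y_{j-1}^2}{m_{j-1}}+\frac{c^2(Y_j-Y_{j-1})^2}{m_j-m_{j-1}}+\frac{Y_{j-1}^2-Y_j^2}{m_j}\\
&\ge\frac{(cY_j-d_jY_{j-1})^2+Y_{j-1}^2-Y_j^2}{m_j}
\ge\Big(\frac{c^2}{1+d_j^2}-1\Big)\frac{Y_j^2}{m_j}=\frac{b_j^2Y_j^2}{m_j}.
\end{align*}
Thus $\Sigma_N\ge0$. Equality holds throughout if, for $2\le j\le N$,
\[
\frac{Y_{j-1}}{Y_j}=\sigma_j:=\frac{cd_j}{1+d_j^2},\qquad
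\frac{m_{j-1}}{m_j}=\frac{b_{j-1}\sigma_j}{b_{j-1}\sigma_j+c(1-\sigma_j)} .
\]
Both ratios lie in $(0,1)$, so this choice is admissible.

\emph{Asymptotics.} Put $\varepsilon=\sqrt{1-c^2/4}$ and $u_j=b_j-c/2$. By \eqref{eq:step},
\[
u_{j-1}-u_j=\frac{(\varepsilon^2+u_{j-1}^2)^2}{(1+d_j^2)(b_{j-1}+b_j)} .
\]
The denominator is at most $20$, and the $N$ steps sum to $c<2$. So $\varepsilon\to0$ as $N\to\infty$. Fix a small $\delta>0$ and suppose that $\varepsilon\le\delta$.

If $|u_{j-1}|\le\delta$, the denominator is $4+O(\delta)$, and $\varepsilon^2+u^2$ varies by a factor $1+O(\delta)$ on $[u_j,u_{j-1}]$. This interval therefore contributes $1+O(\delta)$ to
\[
\int_\RR\frac{4\,du}{(\varepsilon^2+u^2)^2}=\frac{2\pi}{\varepsilon^3}.
\]
There are only $O(\delta^{-4})$ other steps. They avoid $[-\delta/2,\delta/2]$, since $U_c$ is nondecreasing, and the integral outside that interval is $O(\delta^{-3})$. Hence $N=(1+O(\delta))2\pi\varepsilon^{-3}+O(\delta^{-4})$. As $\delta$ is arbitrary, $\varepsilon^3\sim2\pi/N$. Finally, $C_N=4-4\varepsilon^2$.
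\end{proof}

\section{The Dirichlet problem on path graphs}\label{sec:path}
In this section $G$ is a path with $N$ edges and $S=\{v_{N+1}\}$.

\subsection{The Dirichlet content}
If $v_j$ is the last vertex of a set $A$, then $R(S,A)=\rho_j$ and $\mu(A)\le m_j$. Hence $1/\Psi=\max_j\rho_jm_j$, as in \cite{MWW}.

\begin{theorem}\label{thm:pathC}
We have $\Psi\le C_N\lambda$. For every $N$, some path gives equality.
\end{theorem}

\begin{proof}
By \eqref{eq:path}, replacing $y$ by $|y|$ does not decrease $\cE^*(y)$. So the minimum in \eqref{eq:var} is attained at some $y\ge0$. For this $y$ we have $Y_j^2\ge Y_{j-1}^2$, and \eqref{eq:path} and \eqref{eq:CN} give
\[
\cE^*(y)\le\frac1\Psi\sum_{j=1}^N\frac{Y_j^2-Y_{j-1}^2}{m_j}\le\frac{C_N}{\Psi}\|y\|^2 .
\]
For equality, take $m$ and $Y$ extremal in \eqref{eq:CN}, and choose the resistances so that $\rho_j=1/m_j$ for $j\le N$. Then $\Psi=1$, and the vector $y$ with partial sums $Y_j$ has $\cE^*(y)=C_N\|y\|^2$.
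\end{proof}

\subsection{Bounding the Dirichlet eigenvalue}

\begin{theorem}\label{thm:round}
There is a nonzero linear combination $y$ of at most $k$ of the vectors $1_{A_1},\dots,1_{A_N}$ such that $\|y\|^2/\cE^*(y)\le\gamma_k\lambda$.
\end{theorem}

\begin{proof}
Let $f$ be a Dirichlet eigenvector. Replacing $f_j$ by $\sum_{i=j}^N|f_i-f_{i+1}|$ preserves the energy and does not decrease the norm. So we may assume that $f$ is nonnegative and nonincreasing.

Take $h=\sum c_i1_{(0,s_i]}\in\cH_k$ with $4I/Q=\gamma_k$, where $I=I(h)$ and $Q=Q(h)$. Put $\phi(m)=\int_m^\infty W_h(s)s^{-2}\,ds$. By Fubini's theorem, $\int_0^\infty h\phi=Q$. For $\tau>0$ define $y_\tau,x_\tau\in X_S$ by
\[
y_\tau(v)=h(\tau/f_v^2),\qquad x_\tau(v)=\phi(\tau/f_v^2),
\]
with the value $0$ where $f_v=0$. Then $y_\tau=\sum_ic_i1_{\{f^2\ge\tau/s_i\}}$ has the required form whenever it is nonzero. Substituting $m=\tau/f_v^2$ at each vertex gives
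\begin{equation}\label{eq:avg}
\int_0^\infty\|y_\tau\|^2\,d\tau=I\|f\|^2,\qquad\int_0^\infty\ip{y_\tau}{x_\tau}\,d\tau=Q\|f\|^2 .
\end{equation}

Consider an edge $\{u,v\}$ with $f_u\ge f_v$. The function $t\mapsto\phi(\tau/t^2)$ tends to $0$ as $t\to0$ and has derivative $(2t/\tau)W_h(\tau/t^2)$. By Cauchy--Schwarz,
\[
\big(x_\tau(u)-x_\tau(v)\big)^2\le(f_u-f_v)\int_{f_v}^{f_u}\frac{4t^2}{\tau^2}W_h(\tau/t^2)^2\,dt .
\]
For each $t>0$, the integral of the last integrand over $\tau\in(0,\infty)$ is $4Q$. Summing over the edges,
\begin{equation}\label{eq:avgE}
\int_0^\infty\cE(x_\tau)\,d\tau\le4Q\,\cE(f)=4Q\lambda\|f\|^2 .
\end{equation}

There are finitely many distinct vectors $y_\tau$. Let $\theta$ be the least value of $\|y_\tau\|^2/\cE^*(y_\tau)$ among the nonzero ones. By \eqref{eq:dual}, $\ip{y_\tau}{x_\tau}\le\theta^{-1/2}\|y_\tau\|\,\cE(x_\tau)^{1/2}$ for every $\tau$. Integrate over $\tau$ and apply Cauchy--Schwarz, \eqref{eq:avg} and \eqref{eq:avgE}. This gives $Q^2\le\theta^{-1}I\cdot4Q\lambda$, that is, $\theta\le\gamma_k\lambda$.
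\end{proof}

\section{The Dirichlet problem on general graphs}\label{sec:dir}
\subsection{The path of a vector}
Let $f\in\RR^V$ be nonconstant, with distinct values $t_1>\dots>t_{\ell+1}$. Define a path $P_f$ with $\ell$ edges as follows. The vertex $v_j$ has mass $\mu(\{f=t_j\})$, and
\[
r_j=\frac{t_j-t_{j+1}}{J_j},\qquad J_j=\sum_{\substack{\{u,v\}\in E\\ f_u\ge t_j>f_v}}\kappa_{uv}(f_u-f_v).
\]
Connectivity gives $J_j>0$. The \emph{lift} of a vector $z$ on $P_f$ is the vector $\hat z$ on $G$ that equals $z_j$ on $\{f=t_j\}$. Sets are lifted in the same way, so $\hat A_j=\{f\ge t_j\}$. Lifting preserves inner products, and the lift of $t=(t_j)$ is $f$.

In the Dirichlet problem we use only vectors $f\in X_S$ with $f\ge0$. Then $t_{\ell+1}=0$ and $\ell\le|V\setminus S|$. In both problems, lifting maps the space $X$ of $P_f$ into that of $G$.

\begin{lemma}\label{lem:lift}
We have $\cE_G(\hat z)\le\cE_{P_f}(z)$ for all $z$, with equality for $z=t$. Consequently,
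\[
R_G(\hat A,\hat B)\ge R_{P_f}(A,B),\qquad \cE_G^*(\hat y)\ge\cE^*_{P_f}(y).
\]
\end{lemma}

\begin{proof}
For an edge with $f_u=t_a>f_v=t_b$, Cauchy--Schwarz gives
\[
(z_a-z_b)^2\le(f_u-f_v)\sum_{j=a}^{b-1}\frac{(z_j-z_{j+1})^2}{t_j-t_{j+1}},
\]
with equality for $z=t$. Multiply by $\kappa_{uv}$ and sum over the edges. The two consequences follow by lifting test vectors in the definitions of $R$ and $\cE^*$.
\end{proof}

In the Dirichlet problem $S\subseteq\{f=0\}$, so we also get $R_G(S,\hat A_j)\ge\rho_j$. Therefore
\begin{equation}\label{eq:rhom}
\rho_jm_j\le1/\Psi(G,S)\qquad(1\le j\le\ell).
\end{equation}

We need one more observation.

\begin{lemma}\label{lem:rearr}
Let $y\ge0$ be a nonzero vector with at most $k$ positive values. There is a nondecreasing function $W\ge0$ such that $\ip y{1_A}\le W(\mu(A))$ for all $A\subseteq V$, and such that for every $H>0$,
\[
\int_0^\infty W(H/\rho)^2\,d\rho\le\frac{4H}{\gamma_k}\|y\|^2 .
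\]
\end{lemma}

\begin{proof}
Write $y=\sum c_i1_{B_i}$ with at most $k$ nested nonempty sets $B_i$ and with $c_i>0$. Let $h=\sum c_i1_{(0,\mu(B_i)]}\in\cH_k$ and $W=W_h$. Then $I(h)=\|y\|^2$, and
\[
\ip y{1_A}\le\sum_i c_i\min(\mu(A),\mu(B_i))=W(\mu(A)).
\]
The integral in the statement equals $HQ(h)$, and $Q(h)\le4I(h)/\gamma_k$.
\end{proof}

\subsection{Bounding the Dirichlet eigenvalue}

\begin{theorem}\label{thm:dir}
Let $N=|V\setminus S|$ and $k\ge1$. Then
\[
\frac\Psi4\le\frac{\Theta^{(k)}}{\gamma_k}\le\lambda\le\Theta^{(k)}\le\Psi,\qquad \frac{\Psi}{C_N}\le\lambda .
\]
The supremum of $\Theta^{(k)}/\lambda$ over all $(G,S)$ is $\gamma_k$. The maximum of $\Psi/\lambda$ for a given $N$ is $C_N$.
\end{theorem}

\begin{proof}[Proof of the upper bounds]
We already know that $\lambda\le\Theta^{(k)}$. Let $A$ be a nonempty set disjoint from $S$. Testing \eqref{eq:dual} with the vector that defines $R(S,A)$ gives $\cE^*(1_A)\ge\mu(A)^2R(S,A)$. Hence $\Theta^{(k)}\le\Psi$.
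\end{proof}

\begin{proof}[Proof of the lower bounds]
Since $\cE(|f|)\le\cE(f)$, there is a Dirichlet eigenvector $f\ge0$. By Lemma \ref{lem:lift}, the vector $t$ has Rayleigh quotient $\lambda$ on $P_f$, so the Dirichlet eigenvalue of $P_f$ is at most $\lambda$. Lift the vector that Theorem \ref{thm:round} provides on $P_f$. The lift has at most $k+1$ values, so Lemma \ref{lem:lift} gives $\Theta^{(k)}\le\gamma_k\lambda$. Likewise, \eqref{eq:rhom} and Theorem \ref{thm:pathC} give $\Psi\le C_\ell\lambda\le C_N\lambda$.

It remains to compare $\Theta^{(k)}$ with $\Psi$. Put $H=1/\Psi$. Let $x,y\in X_S$ be nonzero, where $y$ has at most $k$ nonzero values. We claim that
\begin{equation}\label{eq:comp}
\ip yx^2\le\frac{4H}{\gamma_k}\|y\|^2\cE(x).
\end{equation}
Passing to absolute values, we may assume that $x,y\ge0$. Form the path $P_x$, and take $W$ from Lemma \ref{lem:rearr}. Then
\[
\ip yx=\sum_{j\le\ell}(t_j-t_{j+1})\ip y{1_{\hat A_j}}\le\sum_{j\le\ell}(t_j-t_{j+1})W(m_j)
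\le\cE(x)^{1/2}\Big(\sum_{j\le\ell}r_jW(m_j)^2\Big)^{1/2}.
\]
The last step uses $\cE(x)=\sum_j(t_j-t_{j+1})^2/r_j$, from Lemma \ref{lem:lift}. The interval $(\rho_{j+1},\rho_j)$ has length $r_j$, and on it $m_j\le H/\rho$ by \eqref{eq:rhom}. So the last sum is at most $\int_0^\infty W(H/\rho)^2\,d\rho$, and Lemma \ref{lem:rearr} gives \eqref{eq:comp}. By \eqref{eq:dual}, this means that $\Theta^{(k)}\ge\gamma_k\Psi/4$.
\end{proof}

\begin{proof}[Proof of optimality]
The extremal path in Theorem \ref{thm:pathC} has $\Psi=C_N\lambda$. On this path $\Theta^{(k)}\ge\gamma_k\Psi/4=(C_N/4)\gamma_k\lambda$, and $C_N\to4$ as $N\to\infty$.
\end{proof}

\section{The Neumann problem on general graphs}\label{sec:neu}
\subsection{From Neumann paths to Dirichlet paths}
Splitting an eigenvector at its zero level and rounding both halves would use $2k$ steps. The next lemma lets us use only $k$.

\begin{lemma}\label{lem:doob}
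Let $P$ be a path with $N$ edges and total mass $1$, and put $e_j=1_{A_j}-m_j1\in X_0$ for $1\le j\le N$. Let $\tilde P$ be the Dirichlet path with $N$ edges and
\[
\tilde m_j=\frac{m_j}{1-m_j},\qquad\tilde r_j=(1-m_j)^2r_j\qquad(1\le j\le N).
\]
Define a linear map by $Ue_j=(1-m_j)1_{A_j}$. Then $U$ is an isometry from $X_0(P)$ onto $X_S(\tilde P)$, and $\cE^*_{\tilde P}(Uy)=\cE^*_P(y)$. In particular, $\lambda_2(P)=\lambda(\tilde P,S)$.
\end{lemma}

\begin{proof}
The vectors $e_j$ form a basis of $X_0(P)$, and the vectors $1_{A_j}$ form a basis of $X_S(\tilde P)$. For $i\le j$,
\[
\ip{e_i}{e_j}_P=m_i(1-m_j)=(1-m_i)(1-m_j)\tilde m_i=\ip{Ue_i}{Ue_j}_{\tilde P}.
\]
So $U$ is an isometry. For $y\in X_0(P)$ it follows that
\[
\ip y{1_{A_j}}_P=\ip y{e_j}_P=(1-m_j)\ip{Uy}{1_{A_j}}_{\tilde P}.
\]
Now apply \eqref{eq:path} and \eqref{eq:var}.
\end{proof}

The following lemma takes the place of \eqref{eq:rhom}. Put $H_2=1/\Psi_2(G)$.

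\begin{lemma}\label{lem:center}
For every nonconstant $f\in\RR^V$ there is a real number $o$ such that, on $P_f$,
\[
\rho_j-o\le\frac{H_2}{m_j},\qquad o-\rho_{j+1}\le\frac{H_2}{\bar m_j}\qquad(1\le j\le\ell).
\]
\end{lemma}

\begin{proof}
It suffices to show that $\rho_i-\rho_{j+1}\le H_2(m_i^{-1}+\bar m_j^{-1})$ for all $i,j\le\ell$. If $i>j$, the left side is at most $0$. If $i\le j$, the left side is the resistance in $P_f$ between $A_i$ and the complement of $A_j$. The bound then follows from Lemma \ref{lem:lift} and the definition of $\Psi_2$.
\end{proof}

\subsection{Bounding the Neumann eigenvalue}

\begin{theorem}\label{thm:neu}
Let $n=|V|\ge2$ and $k\ge1$. Then
\[
\frac{\Psi_2}4\le\frac{\Theta_2^{(k)}}{\gamma_k}\le\lambda_2\le\Theta_2^{(k)},\qquad\frac{\Psi_2}{C_{n-1}}\le\lambda_2\le\Psi_2,
\]
and $\Theta_2^{(k)}\le\Psi_2$ if $k\ge2$. The supremum of $\Theta_2^{(k)}/\lambda_2$ over all graphs is $\gamma_k$. The supremum of $\Psi_2/\lambda_2$ for a given $n$ is $C_{n-1}$.
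\end{theorem}

\begin{proof}[Proof of the upper bounds]
We already know that $\lambda_2\le\Theta_2^{(k)}$. For disjoint nonempty sets $A$ and $B$, the vector $y=1_A/\mu(A)-1_B/\mu(B)$ lies in $X_0$ and has at most three values. It satisfies $\|y\|^2=\mu(A)^{-1}+\mu(B)^{-1}$. Testing \eqref{eq:dual} with the vector that defines $R(A,B)$ gives $\cE^*(y)\ge R(A,B)$. Hence $\Theta^{(k)}_2\le\Psi_2$ for $k\ge2$, and in particular $\lambda_2\le\Psi_2$.
\end{proof}

\begin{proof}[Proof of the lower bounds]
Rescaling the masses rescales all the quantities alike, so assume that $\mu(V)=1$. Let $f$ be a Neumann eigenvector, and let $P=P_f$, a path with $\ell\le n-1$ edges. By Lemma \ref{lem:lift}, the vector $t\in X_0(P)$ has $\cE_P(t)=\lambda_2\|t\|^2$. Hence $\lambda_2(P)\le\lambda_2$.

\emph{First we show that $\Theta_2^{(k)}\le\gamma_k\lambda_2$.} Apply Theorem \ref{thm:round} to the path $\tilde P$ of Lemma \ref{lem:doob}, and pull the result back by $U$. We obtain a nonzero combination $y$ of at most $k$ of the vectors $e_j$ with $\|y\|^2/\cE^*_P(y)\le\gamma_k\lambda_2(P)$. This vector is constant on each of at most $k+1$ consecutive blocks of $P$. Its lift proves the claim, by Lemma \ref{lem:lift}.

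\emph{Next we show that $\Psi_2\le C_{n-1}\lambda_2$.} Take $o$ from Lemma \ref{lem:center}, and let $Y_j=\ip t{1_{A_j}}$, so that $Y_0=Y_{\ell+1}=0$. Let $p$ be the number of positive entries of $t$, so that $1\le p\le\ell$. The sequence $Y_j$ is nonnegative. It increases up to $j=p$ and is nonincreasing afterwards. By \eqref{eq:path} and Lemma \ref{lem:center},
\[
\cE_P^*(t)=\sum_{j=1}^{\ell+1}(\rho_j-o)(Y_j^2-Y_{j-1}^2)
\le H_2\sum_{j=1}^{p}\frac{Y_j^2-Y_{j-1}^2}{m_j}+H_2\sum_{j=p+1}^{\ell+1}\frac{Y_{j-1}^2-Y_j^2}{\bar m_{j-1}} .
\]
Each of the two sums has at most $n-1$ terms. Apply \eqref{eq:CN} to the first sum, and to the second sum read backwards. This gives $\cE_P^*(t)\le C_{n-1}H_2\|t\|^2$. Since $\|t\|^4\le\cE^*_P(t)\cE_P(t)$, we conclude that $1\le C_{n-1}H_2\lambda_2$.

\emph{Finally we show that $\Theta_2^{(k)}\ge\gamma_k\Psi_2/4$.} Let $y\in X_0$ be nonzero with at most $k+1$ values. It takes both signs, so its positive and negative parts $y_+$ and $y_-$ each have at most $k$ positive values. Let $W_+$ and $W_-$ be the corresponding functions from Lemma \ref{lem:rearr}. Let $x$ be nonconstant with $\ip yx\ge0$, and now use the notation of the path $P_x$. Since $\ip y1=0$,
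\[
\ip y{1_{\hat A_j}}=-\ip y{1_{V\setminus\hat A_j}}\le w_j:=\min\big(W_+(m_j),W_-(\bar m_j)\big).
\]
As in the proof of \eqref{eq:comp}, it follows that $\ip yx^2\le\cE(x)\sum_jr_jw_j^2$.

Take $o$ from Lemma \ref{lem:center} for $P_x$, and let $\rho\in(\rho_{j+1},\rho_j)$. If $\rho>o$, then $m_j\le H_2/(\rho-o)$. If $\rho<o$, then $\bar m_j\le H_2/(o-\rho)$. Therefore
\[
\sum_jr_jw_j^2\le\int_0^\infty W_+(H_2/s)^2\,ds+\int_0^\infty W_-(H_2/s)^2\,ds\le\frac{4H_2}{\gamma_k}\big(\|y_+\|^2+\|y_-\|^2\big).
\]
Thus $\cE^*(y)\le(4H_2/\gamma_k)\|y\|^2$, as required.
\end{proof}

\begin{proof}[Proof of optimality]
Take the extremal path of Theorem \ref{thm:pathC} with $N=n-1$. It has $\rho_j=1/m_j$ for $j\le N$ and Dirichlet eigenvalue $1/C_N$. Regard it as a Neumann path, and let the mass $\mu_{N+1}$ tend to infinity.

If $v_a$ and $v_b$ are the last vertices of disjoint nonempty sets $A$ and $B$, then
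\[
R(A,B)\le\rho_a+\rho_b\le\mu(A)^{-1}+\mu(B)^{-1}.
\]
So $\Psi_2\ge1$. If $f$ is the Dirichlet eigenvector, then subtracting its mean gives
\[
\lambda_2\le\frac{\cE(f)}{\|f\|^2-\ip f1^2/\mu(V)}\longrightarrow\frac1{C_N}.
\]
Hence the supremum of $\Psi_2/\lambda_2$ over graphs with $n$ vertices is $C_{n-1}$. Since $\Theta_2^{(k)}\ge\gamma_k\Psi_2/4$ and $C_{n-1}\to4$, the supremum of $\Theta_2^{(k)}/\lambda_2$ over all graphs is $\gamma_k$.
\end{proof}

Theorems \ref{thm:dir} and \ref{thm:neu} together contain the three theorems of the introduction.

\begin{thebibliography}{99}
\bibitem{Chen} M.-F. Chen. \emph{Eigenvalues, Inequalities, and Ergodic Theory}. Springer, 2005.
\bibitem{Doob} J. L. Doob. Heuristic approach to the Kolmogorov--Smirnov theorems. \emph{Ann. Math. Statist.} 20 (1949).
\bibitem{Hermon} J. Hermon. Relaxation times are stationary hitting times of large sets. arXiv:2304.05878, 2023.
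\bibitem{HMW} B. Hua, F. M\"unch and T. Wang. Cheeger type inequalities associated with isocapacitary constants on graphs. arXiv:2406.12583, 2024.
\bibitem{HS} G. Hummer and A. Szabo. Optimal dimensionality reduction of multistate kinetic and Markov-state models. \emph{J. Phys. Chem. B} 119 (2015).
\bibitem{Kan} S. Kanjilal. Sharp constants and martingale proofs for two-weight Hardy inequalities with general measures. arXiv:2611.16007, 2026.
\bibitem{Li} Y. Li. A sharp higher-order Cheeger inequality. arXiv:2609.35369, 2026.
\bibitem{Martini} L. Martini, A. Kells, R. Covino, G. Hummer, N.-V. Buchete and E. Rosta. Variational identification of Markovian transition states. \emph{Phys. Rev. X} 7 (2017), 031060.
\bibitem{Mazya} V. Maz'ya. \emph{Sobolev Spaces}. Second edition, Springer, 2011.
\bibitem{Miclo} L. Miclo. An example of application of discrete Hardy's inequalities. \emph{Markov Process. Related Fields} 5 (1999).
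\bibitem{MWW} G. L. Miller, N. J. Walkington and A. L. Wang. Hardy-Muckenhoupt bounds for Laplacian eigenvalues. arXiv:1812.02841, 2018.
\bibitem{Muck} B. Muckenhoupt. Hardy's inequality with weights. \emph{Studia Math.} 44 (1972).
\bibitem{Schild} A. Schild. A Schur complement Cheeger inequality. Preprint, 2018.
\bibitem{SS} A. Schlichting and M. Slowik. Poincar\'e and logarithmic Sobolev constants for metastable Markov chains via capacitary inequalities. \emph{Ann. Appl. Probab.} 29 (2019).
\end{thebibliography}

\end{document}
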